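# Families of Surface Gap Solitons near Gap Edges: Returns, Folds and Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surface gap solitons (SGSs) of the one-dimensional periodic nonlinear Schrödinger equation with a jump in the nonlinearity form families that fold repeatedly and return to translates of a gap soliton. Blank and Dohnal found this numerically and asked how many returns occur. Let $h$ be the decay exponent per period, which tends to zero at a gap edge. We prove that at every bifurcation edge the jump allowed at a given center is exponentially small in $1/h$, and that at least $(3/4-o(1))\pi^2/h^2$ returns occur.

For a class of potentials containing $\sin^2$ we determine the whole family near the lowest edge. It is a simple curve along which the jump takes every real value. It has asymptotically $\pi^2/(2h^2)$ returns on one side of the interface and half as many on the other. We prove the conjectured exponential growth of the fold heights and show that stable and unstable segments alternate. In particular, orbitally stable SGSs centered in the less focusing medium exist for jumps of any size.

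## 1. Introduction

Beams in Kerr photonic crystals and condensates in optical lattices are modeled in one dimension by
$$i\psi_t+\psi_{xx}-V(x)\psi+\Gamma(x)|\psi|^2\psi=0. \tag{1.1}$$
Here $V$ is real, continuous, even and $d$-periodic, and $\Gamma=\Gamma_\pm$ for $\pm x>0$, with $\Gamma_+\neq0$. A standing wave $e^{-i\mu t}\phi(x)$ with real $\phi\in H^1(\mathbb R)\setminus\{0\}$ satisfies
$$(L-\mu)\phi=\Gamma\phi^3,\qquad L=-\partial_x^2+V. \tag{1.2}$$
For $\mu$ in a spectral gap of $L$, it is a *gap soliton* (GS) if $\Gamma_-=\Gamma_+$ and a *surface gap soliton* (SGS) otherwise. We fix $\mu$ and $\Gamma_+$ and put $r=\Gamma_-/\Gamma_+$. A *family* is a connected component of the set of solutions $(r,\phi)$ in $\mathbb R\times H^1$.

Dohnal and Pelinovsky [6] continued nondegenerate GSs to SGSs with small jumps. Using a two-scale expansion, they argued that the allowed jump tends to zero at a gap edge. Blank and Dohnal [3] extended this formal argument to arbitrary centers and followed the families numerically through their folds. They observed returns to translated GSs and left their number open. They conjectured that the fold heights grow exponentially, and they found numerically stable SGSs in the less focusing medium. The variational existence results [5, 7] concern interfaces at which $V$ changes too. If only a positive $\Gamma$ jumps, the energy has no minimizer on the Nehari manifold [7].

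Let $s_1<s_2\le s_3<\dots$ be the band edges, and let $s_n$ be an edge of an open gap. Take $\mu$ in that gap with $\Gamma_+(s_n-\mu)>0$. The linear solutions then grow or decay like $e^{\pm\kappa x}$, with $\kappa>0$ and $\mu=s_n-\nu\kappa^2+O(\kappa^4)$, $\nu\ne0$. Put
$$h=\kappa d,\qquad \ell=\pi^2/h .$$
Let $q_n$ be the Bloch function at $s_n$, normalized by $\overline{q_n^4}=2$, where a bar denotes the mean over a period. With the amplitude $\alpha\asymp\kappa$ defined in Section 1.1, an SGS is *single-humped with center* $\xi\ge0$ if
$$|\phi(x)-\alpha q_n(x)\operatorname{sech}(\kappa x-\xi)|\le\delta_*\,\alpha\operatorname{sech}(\kappa x-\xi)\quad\text{for all }x. \tag{1.3}$$
Here $\delta_*$ is a small constant independent of $h$. Centers in the left medium are covered by the mirror symmetry
$$(r,\phi)\mapsto\big(1/r,\ \pm\sqrt r\,\phi(-\cdot)\big),\qquad r>0, \tag{1.4}$$
where the sign is the parity of $q_n$.

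**Theorem 1.1.** *Fix $0<\varepsilon<1/4$. For small $h$ there is an odd, $h$-periodic, real analytic function $P$, the pinning force, with $\Delta:=\max|P|\le e^{-(1-\varepsilon)\ell}$ and the following properties.*

*(a) There is an analytic curve of solutions $(r(\xi),\phi_\xi)$, $0\le\xi\le(\frac12-\varepsilon)\ell$, with $\phi_\xi=\alpha(q_n+O(h))\operatorname{sech}(\kappa x-\xi)$ and*
$$r(\xi)-1=-2P(\xi)\cosh^4\xi\,(1+O(h)). \tag{1.5}$$

*(b) Every SGS satisfying (1.3) has $|r-1|\le C\Delta\cosh^4\xi$.*

*(c) Let $N_\pm$ be the number of integers $j\geq1$ for which the GS $\phi_0(\cdot\mp jd)$ belongs, up to sign, to the family of $\phi_0$. Then $N_+\ge\lfloor(\frac12-\varepsilon)\pi^2/h^2\rfloor$ and $N_-\ge\lfloor(\frac14-\varepsilon)\pi^2/h^2\rfloor$.*

**Theorem 1.2.** *Let $n=1$, let $h$ be small, and suppose $\Delta>0$. The family of $\phi_0$ is a simple curve of positive solutions, with $\Gamma_-\to+\infty$ at one end and $\Gamma_-\to-\infty$ at the other. As $h\to0$,*
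$$hN_+=\tfrac12\log(8/\Delta)+o(1),\qquad hN_-=\tfrac14\log(8/\Delta)+o(1).$$

We determine the size of $\Delta$ for the potentials
$$V(x)=V_0-\sum_{m\ge1}V_m\cos\frac{2\pi m(x-x_0)}d,\qquad V_m\ge0,\quad V_1>0,\quad \sum V_m<\infty, \tag{V}$$
with $x_0\in\{0,d/2\}$. There is no smallness assumption, and the potential $\sin^2(\pi(x-x_0)/d)$ of [3, 6] is included. GSs symmetric about a point of $x_0+d\mathbb Z$ are called onsite, and those symmetric about an intermediate midpoint are called offsite.

**Theorem 1.3.** *Assume (V) and $\Gamma_+>0$.*

*(a) For every $\mu<s_1$, the family of a positive GS contains only finitely many of its translates.*

*(b) As $\mu\uparrow s_1$ we have $\log\Delta=-(1+o(1))\ell$, and*
$$N_+\sim\frac{\pi^2}{2h^2}\sim\frac{\pi^2\nu}{2d^2(s_1-\mu)},\qquad N_-\sim\frac{\pi^2}{4h^2}.$$
*The GSs on the family are alternately onsite and offsite, centered at consecutive points of $\frac d2\mathbb Z$.*

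*(c) For $n=1$ and small $h$, the curve of Theorem 1.1(a) has exactly one fold between consecutive GSs. The folds satisfy $r''(\xi_j)\neq0$ and*
$$\xi_j=\tfrac14(2j+1)h+O(h^2),\qquad |r(\xi_j)-1|=2\Delta\cosh^4\xi_j\,(1+O(h)).$$

*(d) On that curve, $\phi_\xi$ has a real unstable eigenvalue wherever $r'(\xi)>0$. It is orbitally stable in $H^1$ wherever $r'(\xi)<0$ and $\xi$ is at distance at least $e^{-\varepsilon\ell}$ from the folds.*

Through (1.4), parts (c) and (d) also describe the entire left half of the family.

Several of our tools have precedents. For GSs without an interface, an exponentially small pinning force was derived formally in [1, 12, 17]. Rigorous upper bounds for the discrete equation are in [13]. Deducing exponential smallness from periodicity and analyticity in a strip is standard in the theory of separatrix splitting [2]. Positivity was used to prove nonzero splitting for the Hénon map in [9]. The replacement of a Fourier transform by its modulus comes from the rearrangement methods of [4, 14].

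Section 2 constructs the family, estimates the pinning force and locates the two ends. Section 3 treats stability.

### 1.1. Floquet Theory and Rescaling

At an edge of an open gap, the monodromy matrix is a nontrivial Jordan block and the discriminant has nonzero derivative [8]. Hence there are Bloch waves $\psi_\pm=e^{\pm\kappa x}p_\pm(x)$, analytic in $\kappa$, with $p_\pm=q_n+O(h)$. The function $q_n$ is even or odd, and periodic or antiperiodic.

Let $W=\psi_+'\psi_--\psi_+\psi_-'$. Differentiate $(L-\mu)\psi_+=0$ in $\kappa$, multiply by $\psi_-$ and integrate over a period. This gives
$$W=-\mu'(\kappa)\,\overline{p_+p_-}=2\nu\kappa\,\overline{q_n^2}+O(\kappa^2).$$
We set $\alpha=(\kappa W/2\Gamma_+)^{1/2}$, and $\gamma(X)=1$ for $X>0$, $\gamma(X)=r$ for $X<0$.

The Green function of $L-\mu$ is $\psi_+(\min(x,y))\psi_-(\max(x,y))/W$. With $X=\kappa x$, $\phi=\alpha f(X)$ and $q(X)=q_n(x)$, equation (1.2) becomes
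$$f=\mathcal K(\gamma f^3),\qquad \mathcal K=q\,\mathcal G\,q+\mathcal E,\qquad \mathcal Gg=\tfrac12e^{-|\cdot|}*g . \tag{1.6}$$
The kernel of $\mathcal E$ is bounded by $Che^{-|X-Y|}$. The operators $\mathcal K$ and $\mathcal E$ are symmetric, and they commute with reflection and with translation by $h$. The function $q^4$ is bounded and $h$-periodic, with mean $2$.

For $\mu<s_1$ we use Liouville's variables instead. Choose $p_\pm>0$ with $p_-(x)=p_+(-x)$, put $b=p_+p_-$, and normalize by $\overline{b^2}=2$. Set
$$X=\kappa x+\tfrac12\log(p_+/p_-),\qquad \phi=\alpha\sqrt b\,u(X),\qquad w=2\kappa b^3/W .$$
Then $dX/dx=W/2b$, and (1.2) becomes
$$-u''+u=\gamma wu^3. \tag{1.7}$$
The coefficient $w$ is even and $h$-periodic, with mean $2$. It is bounded above and away from zero, uniformly as $h\to0$. Moreover,
$$\langle(L-\mu)\phi,\phi\rangle=\tfrac12W\alpha^2\|u\|_{H^1}^2,\qquad \|\phi\|_{L^2}^2=\frac{2\alpha^2}W\int b^2u^2\,dX .$$
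Equation (1.7) is the case $q=w^{1/4}$, $f=qu$, $\mathcal E=0$ of (1.6). We always use this version when $n=1$. Since $X=\kappa x+O(h)$, the estimates in (1.3) and Theorem 1.1 carry over.

## 2. Existence and Continuation of SGS Families

### 2.1. Reduction to a Scalar Equation

Let $S=\operatorname{sech}$ and $Z=S^2S'$. For complex $\xi$ with $|\operatorname{Im}\xi|<\pi/2$, write $S_\xi=S(\cdot-\xi)$, $Z_\xi=Z(\cdot-\xi)$ and $\sigma=\operatorname{Re}\xi$. We use the norms
$$\|g\|=\sup_X e^{|X-\sigma|}|g|,\qquad \|g\|_*=\|g\|+\|g'\|,\qquad \|g\|_1=\int e^{|X-\sigma|}|g|\,dX,$$
and the parameter $\delta=|r-1|e^{-2\max(\sigma,0)}$. Directly from the definitions,
$$\|\mathcal Gg\|_*\le\|g\|_1,\qquad \|\mathcal Eg\|\le Ch\|g\|_1,\qquad \|(\gamma-1)g^3\|_1\le\delta\|g\|^3. \tag{2.1}$$
The function $q^4-2$ has a primitive of size $O(h)$. Integration by parts therefore gives
$$\|\mathcal G((q^4-2)g)\|_*\le Ch\,(\|g\|+\|g\|_1+\|g'\|_1). \tag{2.2}$$
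We use this averaging argument for scalar integrals as well.

Put $f=q(S_\xi+v)+z$ and $F=\gamma f^3+\Lambda q^3Z_\xi$. Consider the following system for $(v,z,\Lambda)$:
$$v=\mathcal G(qF)-S_\xi,\qquad z=\mathcal EF,\qquad \int q^3Z_\xi(f-qS_\xi)=0. \tag{2.3}$$
It implies $f=\mathcal KF$, so $f$ solves (1.6) when $\Lambda=0$.

**Lemma 2.1.** *Fix $0<\eta<1/4$. For $|\operatorname{Im}\xi|<\pi/2-\eta$ and small $h$ and $\delta$, system (2.3) has a solution, analytic in $(\xi,r)$, with*
$$\|v\|_*+\|z\|+|\Lambda|\le C(h+\delta).$$
*It is unique in a ball of fixed radius, and it is real for real $\xi,r$.*

*Proof.* For $(v,\Lambda)$ in the unit ball, (2.1) and the contraction principle solve the second equation, with $\|z\|\le Ch$. Using $S_\xi=\mathcal G(2S_\xi^3)$ and (2.2), the remaining equations become
$$T_\xi(v,\Lambda):=\Big(v-\mathcal G(6S_\xi^2v+2\Lambda Z_\xi),\ \int Z_\xi v\Big)=\big(\mathcal G(6S_\xi v^2+2v^3),0\big)+R(v,\Lambda).$$
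The map $R$ is analytic and $O(h+\delta)$ on the unit ball. By Cauchy's estimate, so is its derivative on a smaller ball.

The operator $T_\xi$ is a compact perturbation of the identity. An element of its kernel satisfies $-v''+v-6S_\xi^2v=2\Lambda Z_\xi$. Multiply by $S_\xi'$ and integrate. Since $\int Z_\xi S'_\xi=\int ZS'>0$, we get $\Lambda=0$. Then $v$ is a multiple of $S'_\xi$, and $\int Z_\xi v=0$ forces $v=0$.

Thus $T_\xi$ is invertible. Its inverse is uniformly bounded, by translation invariance in $\sigma$ and compactness in $\operatorname{Im}\xi$. The analytic contraction principle completes the proof. ∎

Denote this solution by $f(\cdot;\xi,r)$, or by $u(\cdot;\xi,r)$ when $n=1$. For $|\operatorname{Im}\xi|\le1$, Cauchy's estimate gives $\|\partial_\xi f+qS_\xi'\|\le C(h+\delta)$. Define the reduced action
$$J(\xi,r)=\tfrac12\int Ff-\tfrac14\int\gamma f^4 .$$
The symmetry of $\mathcal K$ and the last equation in (2.3) give
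$$\partial_\xi J=\Lambda\int q^3Z_\xi\,\partial_\xi f,\qquad \partial_rJ=-\tfrac14\int_{X<0}f^4. \tag{2.4}$$
The first integral equals $-2\int ZS'+O(h+\delta)$. Hence $|\Lambda|\asymp|\partial_\xi J|$.

We define $P(\xi)=\partial_\xi J(\xi,1)$. By uniqueness, when $r=1$, replacing $\xi$ by $\xi+h$ or by $-\xi$ translates or reflects $f$, up to sign. So $J(\cdot,1)$ is even and $h$-periodic. It is also bounded and analytic for $|\operatorname{Im}\xi|<\pi/2-\eta$. Shifting the contour in its Fourier coefficients yields
$$P(\xi)=\sum_{m\ge1}P_m\sin\frac{2\pi m\xi}h,\qquad |P_m|\le C_\eta\, mh^{-1}e^{-m(1-\eta)\ell}. \tag{2.5}$$

Now let $\sigma\ge-1$ and $|\operatorname{Im}\xi|\le1$. By (2.4) and averaging,
$$\partial_r\partial_\xi J=-\int_{X<0}f^3\partial_\xi f=2\int_{X<0}S_\xi^3S_\xi'+O\big((h+\delta)e^{-4\sigma}\big)=\tfrac12S(\xi)^4(1+O(h+\delta)).$$
The equation $\Lambda=0$ is therefore equivalent to
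$$P(\xi)+\tfrac12(r-1)S(\xi)^4\,(1+O(h+\delta))=0. \tag{2.6}$$
If $|P(\xi)|e^{2\sigma}$ is small, Rouché's theorem gives exactly one root $r(\xi)$ with small $\delta$. This root is analytic in $\xi$, and $\delta\le C|P(\xi)|e^{2\sigma}$.

### 2.2. Asymptotics near Gap Edges

**Lemma 2.2.** *Let $f$ be a real solution of (1.6), let $\xi'\ge0$, and suppose that $h$ and $\delta_1=\|f-qS_{\xi'}\|$ are small. Then $f=f(\cdot;\xi,r)$ and $\Lambda=0$ for some $\xi=\xi'+O(\delta_1)$. If $n=1$ and $r=1$, it suffices that $h$ and $\|u-S_{\xi'}\|_{H^1}$ are small.*

*Proof.* By (2.1) and (2.2),
$$(r-1)\mathcal K(1_{X<0}f^3)=f-\mathcal K(f^3)=O(h+\delta_1)$$
in the norm $\|\cdot\|$. Evaluate this at a point of $[0,h]$ where $|q|\ge1$. There $|\mathcal K(1_{X<0}f^3)|\ge ce^{-3\xi'}$, so $\delta\le C(h+\delta_1)$.

The left side of the last equation in (2.3) is $O(\delta_1)$ at $\xi'$. Its $\xi$-derivative nearby is close to $2\int ZS'$, so it vanishes at some $\xi=\xi'+O(\delta_1)$. Then $v=\mathcal G(q\gamma f^3)-S_\xi$, $z=\mathcal E(\gamma f^3)$, $\Lambda=0$ is a small solution of (2.3), and uniqueness applies.

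For the last statement, put $v=u-S_{\xi'}$. Then
$$v=\mathcal G\big((w-2)S_{\xi'}^3\big)+\mathcal G\big(w(3S_{\xi'}^2v+3S_{\xi'}v^2+v^3)\big).$$
The weight $e_N=\min(e^{|X-\xi'|},N)$ satisfies $e_N(X)\le e^{|X-Y|}e_N(Y)$. Hence
$$\sup e_N|v|\le C(h+\|v\|_{H^1})+C\|v\|_{L^2}^2\sup e_N|v|.$$
Absorb the last term and let $N\to\infty$. ∎

*Proof of Theorem 1.1.* The bound on $\Delta$ follows from (2.5). On the interval in (a) we have $\Delta e^{2\xi}\le e^{-\varepsilon\ell}$, so (2.6) gives (a). Lemma 2.2 and (2.6) give (b).

Since $P(jh)=0$, the curve passes through $\pm\phi_0(\cdot-jd)$ at $\xi=jh$. This proves the bound on $N_+$. For $\xi\le(\frac14-\varepsilon)\ell$, formula (1.5) gives $r>0$. Applying (1.4) to this part of the curve proves the bound on $N_-$. ∎

### 2.3. Size of the Pinning Force

In this subsection we assume (V), $\mu<s_1$ and, after scaling, $\Gamma\equiv1$. We take $x_0=0$ until the last step. Put $K=2\pi/d$, $\hat\phi(k)=\frac1{2\pi}\int\phi e^{-ikx}dx$ and $L_+=L-\mu-3\phi^2$.

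**Lemma 2.3.** *For every $\mu<s_1$ there is an even positive GS $\phi$ that minimizes $\langle(L-\mu)\phi,\phi\rangle/\|\phi\|_{L^4}^2$ and satisfies*
$$\hat\phi(k)\ge c\,\frac{(\hat\phi*\hat\phi*\hat\phi)(k)}{k^2+s_1-\mu}>0, \tag{2.7}$$
*with $c$ independent of $\mu$. Let $\chi\in H^1$ be real, odd and integrable, and write $\hat\chi=-i\vartheta\hat\phi$. Then*
$$\frac{\langle L_+\chi,\chi\rangle}{2\pi}=\sum_m\frac{V_m}2\int\big(\vartheta(k+mK)-\vartheta(k)\big)^2\hat\phi(k)\hat\phi(k+mK)\,dk+\frac14\int\Big(\sum_{j=1}^4\vartheta(k_j)\Big)^2\prod_{j=1}^4\hat\phi(k_j). \tag{2.8}$$
*The last integral is over $(k_1,k_2,k_3)\in\mathbb R^3$, with $k_4=-k_1-k_2-k_3$. Moreover, $\ker L_+=\{0\}$.*

*Proof.* The quotient has a real minimizer [16]. Replacing $\hat\phi$ by $|\hat\phi|$ does not increase the numerator, because $V_m\ge0$. It does not decrease the $L^4$ norm. So there is an even minimizer with $\hat\phi\ge0$. Minimizers have a strict sign, and we scale this one to solve (1.2). Thus
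$$(k^2+V_0-\mu)\hat\phi(k)=\sum_m\tfrac{V_m}2\big(\hat\phi(k+mK)+\hat\phi(k-mK)\big)+(\hat\phi*\hat\phi*\hat\phi)(k). \tag{2.9}$$

For fixed $k$, this is a system $Ay=g\ge0$ in $\ell^2(\mathbb Z)$ for $y_j=\hat\phi(k+jK)$. The matrix $A$ is a Bloch fiber of $L-\mu$. It is positive definite, with nonpositive off-diagonal entries. Its inverse preserves nonnegativity, since replacing $y$ by $|y|$ does not increase $\frac12\langle Ay,y\rangle-\langle g,y\rangle$. Hence $y_0\ge(A^{-1})_{00}\,g_0$.

Let $\hat q$ be the sequence of Fourier coefficients of $q_1>0$. Then $\langle A\hat q,\hat q\rangle=(k^2+s_1-\mu)\overline{q_1^2}$. The Cauchy–Schwarz inequality gives
$$(\overline{q_1})^2\le(A^{-1})_{00}\langle A\hat q,\hat q\rangle,$$
which proves the first inequality in (2.7). Since $\hat\phi>0$ near $0$, iterating it gives $\hat\phi>0$ everywhere.

To obtain (2.8), multiply (2.9) by $\vartheta^2\hat\phi$, integrate, and substitute into the Fourier expression for $\langle L_+\chi,\chi\rangle$. The terms containing $V_m$ combine into the first squares. The quartic terms give
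$$\int\big(\vartheta(k_1)^2+3\vartheta(k_1)\vartheta(k_2)\big)\prod_j\hat\phi(k_j),$$
which symmetrizes to the last term of (2.8). The square terms are integrable by Tonelli's theorem, and they dominate the cross terms.

Minimality implies that $L_+$ has exactly one negative eigenvalue. By Sturm theory, a nonzero element of its kernel has exactly one zero and is therefore odd. By (2.8), its continuous odd function $\vartheta$ is additive and $K$-periodic. Thus $\vartheta=0$, a contradiction. ∎

**Lemma 2.4.** *As $\mu\uparrow s_1$ we have $\log\Delta=-(1+o(1))\ell$, and*
$$P(\xi)=\iota\Delta\big(\sin(2\pi\xi/h)+O(e^{-\ell/4})\big)\qquad\text{for }|\operatorname{Im}\xi|\le h. \tag{2.10}$$
*Here $\iota=1$ if $x_0=0$, and $\iota=-1$ if $x_0=d/2$.*

*Proof. Step 1: identification of the minimizer.* Write the GS of Lemma 2.3 in the variables of (1.7). Since
$$\Big|\int(w-2)u^4\Big|\le Ch\|u\|_{H^1}^4,$$
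these functions form a minimizing sequence for $\|u\|_{H^1}^2/\|u\|_{L^4}^2$ as $h\to0$. Such sequences converge in $H^1$, up to scaling and translation, to $S$ [15]. Evenness and the equation give $u\to S$. Lemma 2.2, with $\xi=0$ by parity, gives $u=u(\cdot;0,1)$.

Take $\chi=\alpha\sqrt b\,\partial_\xi u(\cdot;0,1)$ in (2.8). Since $u$ is a critical point of the action,
$$\langle L_+\chi,\chi\rangle=\tfrac12W\alpha^2P'(0).$$
Set $G(\omega)=\hat\phi(\kappa\omega)$ and $\theta(\omega)=\vartheta(\kappa\omega)$. Lemma 2.1 and averaging show that, locally uniformly,
$$G(\omega)\to c_0\operatorname{sech}(\pi\omega/2),\qquad \theta(\omega)\to\omega,\qquad c_0>0. \tag{2.11}$$

*Step 2: a lower bound for $G$.* Inequality (2.7) gives $G\ge c(1+\omega^2)^{-1}G*G*G$. Let $\lambda(t)=-\log\min_{|\omega-t|\le1}G(\omega)$. Restricting the convolution to $[t-1,t+1]$ gives
$$\lambda(3t)\le3\lambda(t)+C\log t,\qquad t\ge2.$$
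For fixed $R\geq2$ and small $h$, (2.11) gives $\lambda(t)\le\pi t/2+C$ on $[R,3R]$. Iteration yields $\lambda(t)\le(\pi/2+CR^{-1}\log R)t$ for all $t\ge R$. Thus, for every $\eta>0$ and small $h$,
$$G(\omega)\ge c_\eta e^{-(\pi/2+\eta)|\omega|}\qquad\text{for all }\omega\in\mathbb R. \tag{2.12}$$

*Step 3: a lower bound for $P'(0)$.* Put $\Omega=\pi/h$, so that $K=2\kappa\Omega$. Recall that $W\alpha^2\asymp\kappa^3$. We restrict the integrals in (2.8) and use (2.12) to obtain
$$\int_{-\Omega-1}^{-\Omega+1}\big(\theta(\omega+2\Omega)-\theta(\omega)\big)^2d\omega+\int_2^{\Omega+1}\!\!\iint_{[0,1]^2}D^2\,d\omega_1d\omega_2\,d\omega\le C_\eta e^{(\pi+2\eta)\Omega}P'(0),$$
where
$$D=\theta(\omega)-\theta(\omega-\omega_1-\omega_2)-\theta(\omega_1)-\theta(\omega_2).$$

Suppose that the right side tends to zero along a sequence $h\to0$. Let $\Theta(t)=\frac12\int_{t-1}^{t+1}\theta$. Since $\theta$ is odd, the first integral gives $\Theta(\Omega)\to0$. The second integral and (2.11) give, uniformly for $3\le t\le\Omega$,
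$$\Theta(t)=\iint_{[0,1]^2}\Theta(t-\omega_1-\omega_2)\,d\omega_1d\omega_2+1+o(1).$$
The minimum of $\Theta$ on $[1,\Omega]$ is therefore attained in $[1,3]$. There $\Theta(t)=t+o(1)$. Hence $\Theta(\Omega)\ge1-o(1)$, a contradiction. We conclude that
$$P'(0)\ge c_\eta e^{-\ell-2\pi\eta/h}\qquad\text{for every }\eta>0\text{ and small }h.$$

*Step 4: conclusion.* By (2.5), the harmonics with $m\ge2$ contribute $O(e^{-3\ell/2})$ to $P$ and $P'$ on $|\operatorname{Im}\xi|\le h$. Step 3 and (2.5) thus give $P_1>0$ and $\log P_1=-(1+o(1))\ell$. This proves the lemma for $x_0=0$. Translating $V$ by $d/2$ translates $w$ and $P$ by $h/2$, which gives the other case. ∎

*Proof of Theorem 1.3(c).* By (2.6) and (2.10),
$$r(\xi)-1=-2\iota\Delta\cosh^4\xi\,\big(\sin(2\pi\xi/h)+O(h)\big)$$
for $|\operatorname{Im}\xi|\le h$ and $-1\le\sigma\le(\frac12-\varepsilon)\ell+1$. Cauchy's estimates give, for real $\xi$,
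$$r'=-\frac{4\pi\iota\Delta}h\cosh^4\xi\,\Big(\cos\frac{2\pi\xi}h+O(h)\Big),\qquad r''=\frac{8\pi^2\iota\Delta}{h^2}\cosh^4\xi\,\Big(\sin\frac{2\pi\xi}h+O(h)\Big). \tag{2.13}$$
The real zeros of $P$ are exactly the points of $\frac h2\mathbb Z$, by symmetry and (2.10). The assertions follow. ∎

### 2.4. Occurrence of Translated GSs

Let $\mu<s_1$. By the stable manifold theorem, a nonzero $H^1$ solution of (1.7) has nonzero limits $a^\pm=\lim_{X\to\pm\infty}e^{|X|}u$, which depend continuously on $(r,u)$. The solution equals $U^+(X;a^+)$ for $X\ge0$. It equals $a^-U^-(X;\rho)$ for $X\le0$, where $\rho=r(a^-)^2$. The functions $U^\pm$ are defined by
$$-(U^+)''+U^+=w(U^+)^3,\qquad e^XU^+(X;a)\to a\quad(X\to+\infty),$$
$$-(U^-)''+U^-=\rho w(U^-)^3,\qquad e^{-X}U^-(X;\rho)\to1\quad(X\to-\infty).$$
Zeros of solutions are simple and cannot enter from infinity. Hence a family with one positive member consists of positive solutions.

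*Proof of Theorem 1.3(a).* We first show that some $U^+(\cdot;a_*)$ with $a_*>0$ has a zero. Let $u=U^+(\cdot;a_0)$ be the GS of Lemma 2.3, translated if $x_0=d/2$. Since $\ker L_+=\{0\}$, the function $\partial_aU^+(\cdot;a_0)$ grows like a nonzero multiple of $e^{-X}$ as $X\to-\infty$.

Choose $X_1$ so negative that $3wu^2<1/2$ for $X\le X_1$, and that $\partial_aU^+$ and its derivative have opposite signs at $X_1$. For a suitable $a_*$ near $a_0$, the difference $y=U^+(\cdot;a_*)-u$ satisfies $y(X_1)<0<y'(X_1)$. As $X$ decreases, $y$ remains negative and concave as long as $U^+>0$. So $U^+$ must vanish.

By translation and reflection, for all large integers $j$ the function $U^+(\cdot;a_*e^{jh})$ has a zero in $X>0$, and $U^-(\cdot;a_*^2e^{2jh})$ has a zero in $X<0$. By connectedness, $a^+$ and $\rho$ are bounded above on every positive family. Translating a GS by $jd$ multiplies $a^+$ by $e^{jh}$ and $\rho$ by $e^{-2jh}$. Only finitely many $j$ are therefore possible. ∎

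For the exact count we match logarithmic derivatives at the interface.

**Lemma 2.5.** *For small $h$ there is $\rho_*\in[-\infty,0)$ such that $U^-(0;\rho)>0$ on $(\rho_*,16]$ and $M(\rho)=(U^-)'(0;\rho)/U^-(0;\rho)$ satisfies $M'<0$ there. Moreover $M(16)<-1/2$. As $\rho\downarrow\rho_*$, we have $M\to+\infty$ and $\rho\,U^-(0;\rho)^2\to-\infty$.*

*Proof.* Write $U=U^-$. It satisfies
$$U(X)=e^X-\rho\int_{-\infty}^X\sinh(X-Y)\,wU^3\,dY.$$
Averaging and Gronwall's inequality give
$$U=\frac{e^X}{1+\rho e^{2X}/4}+O(he^X),\qquad X\le0. \tag{2.14}$$
The same estimate holds for the derivative, uniformly for $\rho$ in a complex neighborhood of $[0,16]$. Hence $M\to(4-\rho)/(4+\rho)$ in $C^1[0,16]$.

For $\rho\le0$, the integral equation shows that $U>0$, $U'>0$ and $\partial_\rho U\le0$. Let $(\rho_*,0]$ be the maximal interval on which $U$ exists up to $X=0$. A Wronskian computation gives
$$M'(\rho)=-U(0)^{-2}\int_{-\infty}^0wU^3(U+2\rho\,\partial_\rho U)<0.$$
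Also $U'(0)^2-U(0)^2=2|\rho|\int_{-\infty}^0wU^3U'$, so $M^2-1\asymp|\rho|U(0)^2$. This quantity tends to infinity as $\rho\downarrow\rho_*$. If $\rho_*=-\infty$, that follows from $U(0)\ge1$. Otherwise it follows from maximality. ∎

For $r=1$, system (2.3) gives
$$a(\xi):=\lim_{X\to\infty}e^Xu(X;\xi,1)=\tfrac12\int e^Yw(u^3+\Lambda Z_\xi)\,dY=2e^\xi(1+O(h)).$$
This estimate holds in a complex strip, so $a'>0$ on $\mathbb R$. We may therefore parametrize the right half-line solutions by $U_\xi=U^+(\cdot;a(\xi))$.

**Lemma 2.6.** *Suppose $\Delta>0$, and put $\tau=-P(\xi)e^{2\xi}/8$. Uniformly for $\xi\ge-1/4$ with $\Delta e^{2\xi}\le16$, we have $U_\xi=S_\xi+o(1)$ in $H^1(0,\infty)$, and*
$$U_\xi(0)=S(\xi)(1+\tau+o(1)),\qquad U_\xi'(0)=S(\xi)(\tanh\xi-\tau+o(1)).$$

*Proof.* Put $u=u(\cdot;\xi,1)$ and $y=U_\xi-u$. Then
$$y(X)=\int_X^\infty\sinh(Y-X)H(Y)\,dY,\qquad H=y''-y=w\,(\Lambda Z_\xi-3u^2y-3uy^2-y^3).$$
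Recall that $|\Lambda|\le C\Delta$. As long as $\int_X^\infty y^2\le1$, Gronwall's inequality gives
$$|y|+|y'|\le C\Delta e^{\xi-X}. \tag{2.15}$$
Since $\Delta^2e^{2\xi}\le16\Delta\to0$, this bound continues down to $X=0$. It proves the $H^1$ statement. It also proves the boundary formulas when $\xi\le\frac14\log(1/\Delta)$, because then $\tau=o(1)$ and $\Delta e^\xi=o(S(\xi))$.

In the remaining range $\xi\to\infty$. Put $\chi=\partial_\xi u$. Lemma 2.1 shows that $\chi(0)$ and $\chi'(0)$ both equal $-2e^{-\xi}(1+o(1))$. Integrating the derivative of a Wronskian gives
$$(y\chi'-y'\chi)(0)=\Lambda\int_0^\infty wZ_\xi\chi-\int_0^\infty w(3uy^2+y^3)\chi+\int_0^\infty y\,\partial_\xi(\Lambda wZ_\xi).$$
By (2.4), the first term is $P(\xi)+O(\Delta e^{-4\xi})$. By (2.15), the second is $O(\Delta^2(1+\xi))$. The third is $O(h\Delta)$, since $|\Lambda|+|\partial_\xi\Lambda|\le Ch$. Thus
$$(y-y')(0)=-\tfrac12P(\xi)e^\xi+o(\Delta e^\xi).$$
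Estimate (2.15) also gives
$$(y+y')(0)=-\int_0^\infty e^{-Y}H\,dY=O\big(\Delta(1+\xi)e^{-\xi}+\Delta^3e^{3\xi}\big)=o(\Delta e^\xi).$$
Hence $y(0)=S(\xi)(\tau+o(1))$ and $y'(0)=-S(\xi)(\tau+o(1))$. Adding $u(0)$ and $u'(0)$ proves the lemma. ∎

*Proof of Theorem 1.2. Step 1: the right end.* The odd function $P$ takes both values $\pm\Delta$ in every interval of length $h$. By Lemma 2.6, $U_\xi(0)$ has a first zero $\xi_+>0$, and
$$\Delta e^{2\xi_+}=8+o(1).$$
On $(-1/4,\xi_+)$ we have $|\tau|\le1+o(1)$, and $\tau=o(1)$ for bounded $\xi$. It follows that
$$m(\xi):=U_\xi'(0)/U_\xi(0)>-1/2,\qquad m(\xi)\to+\infty\quad\text{as }\xi\uparrow\xi_+ .$$
Lemma 2.5 defines $\rho=M^{-1}(m(\xi))$. Joining $U_\xi$ to the matching multiple of $U^-(\cdot;\rho)$ gives a solution of (1.7) with
$$r=\rho\,U^-(0;\rho)^2/U_\xi(0)^2 .$$
These solutions form an arc $\mathcal A$, on which $r\to-\infty$ as $\xi\uparrow\xi_+$. The arc is open in the solution set, because $a^+$ and $\rho$ are continuous and $M$ is strictly monotone.

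*Step 2: the GSs on $\mathcal A$.* Let $0\le\xi<\xi_+$. If $P(\xi)=0$, then $u(\cdot;\xi,1)$ is a GS with $\rho=4e^{-2\xi}(1+O(h))<16$. It is thus the point of $\mathcal A$ with parameter $\xi$.

Conversely, suppose that $r=1$ at this point of $\mathcal A$. Then $0<\rho<16$. By (2.14), the left part of the solution is $S_{\xi'}+o(1)$ in $H^1(-\infty,0)$, where $\rho=4e^{-2\xi'}$. The right part is $S_\xi+o(1)$ in $H^1(0,\infty)$. Matching values and derivatives at $0$ shows that, along subsequences, either $\xi-\xi'\to0$ or both parameters tend to infinity. In either case the solution is $S_\xi+o(1)$ in $H^1(\mathbb R)$.

By Lemma 2.2, it equals $u(\cdot;\xi'',1)$ with $P(\xi'')=0$. Since $a(\xi'')=a(\xi)$, we have $\xi''=\xi$. So the GSs on this part of $\mathcal A$ correspond exactly to the zeros of $P$.

*Step 3: the left end.* Consider the curve defined by (2.6) for $\xi\ge0$ and $\Delta e^{4\xi}\le16$. It starts on $\mathcal A$, and along it $a^+=2e^\xi(1+o(1))$. By connectedness it stays on $\mathcal A$, and the two parametrizations differ by $o(1)$. By (2.6), $r$ has a first zero on $\mathcal A$ at a parameter $\xi_->0$ with
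$$\Delta e^{4\xi_-}=8+o(1).$$
Let $\mathcal A^+$ be the part of $\mathcal A$ with $\xi\ge0$. Let $\mathcal A^-$ be the image under (1.4) of the part with $0\le\xi<\xi_-$. At the end of $\mathcal A^-$ we have $r\to+\infty$.

Near $\phi_0$, the mirror map is an involution of the arc $\mathcal A$. It is not the identity there, since the analytic function $m$ does not vanish identically. Hence it interchanges the two sides of $\phi_0$.

Thus $\mathcal A^+\cup\mathcal A^-$ is a connected one-dimensional manifold, open in the solution set. It is also closed, since $|r|\to\infty$ at both ends. It is therefore the whole family, and, being noncompact, it is a simple curve. By Step 2, $N_\pm$ is the number of positive integers $j$ with $jh<\xi_\pm$. The formulas for $\xi_\pm$ complete the proof. ∎

*Proof of Theorem 1.3(b).* Combine Theorem 1.2 with Lemma 2.4. The zeros of $P$ are the points of $\frac h2\mathbb Z$, and the corresponding GSs are symmetric about the points of $\frac d2\mathbb Z$. ∎

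Onsite and offsite GSs have different energies, since $\int_0^{h/2}P\ne0$. So $N_++N_-$ is exactly the number of returns to the initial GS point in the $(\Gamma_-,\text{energy})$ diagrams of [3].

## 3. Stability of SGSs

For a positive SGS with $\mu<s_1$, the operator $L_-=L-\mu-\Gamma\phi^2$ is nonnegative, with kernel spanned by $\phi$. Put $L_+=L-\mu-3\Gamma\phi^2$. We use two classical criteria.

- If $\langle L_+g,g\rangle\ge c\|g\|_{H^1}^2$ for some $c>0$ and all real $g\perp\phi$, the standing wave is orbitally stable in $H^1$ [11, 19].
- If $\langle L_+g,g\rangle<0$ for some real $g\perp\phi$, the linearization of (1.1) has a positive eigenvalue [10].

In the variables of (1.7), the quadratic form and the constraint become, up to positive factors,
$$Q(g)=\int\big(g'^2+g^2-3\gamma wu^2g^2\big),\qquad \mathfrak m(g)=\int b^2ug=0 .$$

*Proof of Theorem 1.3(d).* Let $u=u(\cdot;\xi,r(\xi))$, let $\chi=du/d\xi$ be its total derivative, and put $\beta=r'(\xi)S(\xi)^4$. By (2.13), $|\beta|\le C\Delta/h$. Cauchy's estimate in $r$ gives $\|\partial_ru\|_*\le Ce^{-2\xi}$. Hence $\|\chi+S_\xi'\|_*\le Ch$.

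Differentiating (1.7) gives $Q(\chi,g)=r'\int_{X<0}wu^3g$. Therefore
$$Q(\chi)=-\tfrac12\beta(1+O(h)),\qquad Q(\chi,u)=O(\beta),\qquad |Q(\chi,g)|\le C|\beta|e^\xi\|g\|_{H^1}. \tag{3.1}$$

*Instability.* We have $Q(u)=-2\|u\|_{H^1}^2\le-c$. If $\beta>0$, then (3.1) shows that $Q$ is negative definite on the span of $u$ and $\chi$. This plane contains a nonzero $g$ with $\mathfrak m(g)=0$, and the second criterion applies.

*Variation of the power.* Put $\mathcal N(\xi,r)=\int b^2u(\cdot;\xi,r)^2$, so that $2\mathfrak m(\chi)=\frac d{d\xi}\mathcal N(\xi,r(\xi))$. The function $\mathcal N(\cdot,1)$ is periodic and analytic in the strip of Lemma 2.1. The argument for (2.5) gives $|\partial_\xi\mathcal N(\xi,1)|\le e^{-3\ell/4}$.

The proof of Lemma 2.1 shows that $T_\xi$ is also uniformly invertible on $H^1\times\mathbb C$. On this space, the linearization of (2.3) differs from $T_\xi$ by $O(h+\delta)$, after halving the constraint. Consequently, for complex $\xi$ and $r$ as well,
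$$\|\partial_ru\|_{H^1}\le C\|1_{X<0}u^3\|_{L^2}\le Ce^{-3\sigma}.$$
Thus $|\mathcal N(\xi,r(\xi))-\mathcal N(\xi,1)|\le C\Delta e^\sigma$ for $|\operatorname{Im}\xi|\le h$. Cauchy's estimate gives
$$|\mathfrak m(\chi)|\le C\Delta e^\xi/h+e^{-3\ell/4}.$$
Since $\xi\le(\frac12-\varepsilon)\ell$, Lemma 2.4 now implies
$$\beta^2e^{2\xi}+\mathfrak m(\chi)^2\le\Delta e^{-\varepsilon\ell}. \tag{3.2}$$

*Stability.* The form $\int(g'^2+g^2-6S_\xi^2g^2)$ is coercive on the orthogonal complement of $S_\xi$ and $S_\xi'$ [18]. By averaging, $Q$ differs from it by $O(h)\|g\|_{H^1}^2$. Similarly, $\mathfrak m(g)$ differs from a fixed positive multiple of $\int S_\xi g$ by $O(h)\|g\|_{H^1}$. Hence
$$Q(g_1)\ge c\|g_1\|_{H^1}^2-C\mathfrak m(g_1)^2\qquad\text{whenever }g_1\perp S'_\xi .$$
Given $g$ with $\mathfrak m(g)=0$, write $g=t\chi+g_1$ with $g_1\perp S_\xi'$. Then $\mathfrak m(g_1)=-t\,\mathfrak m(\chi)$. By (3.1) and (3.2),
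$$Q(g)\ge t^2\big(Q(\chi)-C\Delta e^{-\varepsilon\ell}\big)+\tfrac c2\|g_1\|_{H^1}^2 .$$
Suppose that $r'<0$ and that $\xi$ is at distance at least $e^{-\varepsilon\ell}$ from the folds. Then (2.13) and (3.1) give $Q(\chi)\ge c\Delta h^{-2}e^{-\varepsilon\ell}$. So $Q$ is coercive on the constraint for small $h$, and the first criterion applies. ∎

The change of stability need not occur exactly at a fold. At a fold $Q(\chi,\cdot)=0$. If $\mathfrak m(\chi)\ne0$ there, then $g=\chi-u\,\mathfrak m(\chi)/\mathfrak m(u)$ satisfies $\mathfrak m(g)=0$ and $Q(g)<0$. In that case instability begins before the fold, which agrees with a computation in [3].

**Corollary 3.1.** *Assume (V). Fix $\Gamma_+>0$, any real $\Gamma_-\ne\Gamma_+$, and $0<\varepsilon<1/8$. For $\mu<s_1$ close enough to $s_1$, no SGS satisfies (1.3) with $0\le\xi\le(\frac14-\varepsilon)\ell$. For every onsite position $\xi\in\kappa x_0+h\mathbb Z$ in $[(\frac14+\varepsilon)\ell,(\frac12-\varepsilon)\ell]$, there is an orbitally stable SGS with center $\xi+o(h)$.*

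*Proof.* In the first range $\Delta\cosh^4\xi\to0$, and Theorem 1.1(b) applies. In the second range $\Delta\cosh^4\xi\to\infty$. By (2.13), the decreasing segment through each onsite GS reaches the prescribed value of $r$ within distance $o(h)$. Apply Theorem 1.3(d) with $\varepsilon/2$. ∎

For $\Gamma_->\Gamma_+$ these stable SGSs are centered in the less focusing medium. For any fixed jump, the nearest single-humped SGS in the right medium lies $(1+o(1))\pi^2/(4h^2)$ periods from the interface.

## 4. Conclusions

Near a gap edge, the SGS family is governed by the balance (1.5) between the pinning force of the lattice and the force of the interface. At the lowest edge the family ends by two different mechanisms. On the right, the profile reaches zero at the interface, which happens when $\Delta e^{2\xi}\approx8$. On the left, the ratio $\Gamma_+/\Gamma_-$ reaches zero, which happens when $\Delta e^{4|\xi|}\approx8$. This explains why the number of returns is finite and why the counts on the two sides have ratio $2:1$.

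The sharp counts and the stability theorem are proved only at the lowest edge, for potentials of the form (V). In finite gaps we obtain exponential smallness of the allowed jump and lower bounds for the counts. We have not determined the algebraic prefactor of $\Delta$, or classified the folds and stability on the final segment $\xi>(\frac12-\varepsilon)\ell$.
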